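\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sm}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\rank}{rk}

\title[Level-raising via two class sums]{Level-raising congruences from a difference of two class sums}
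\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For primes $p\equiv\pm1\pmod\ell$, Lang, Pollack and Wake determined the module structure of the space of modular forms with $\Gamma_0(p^2)$-level at $p$ and a given mod-$\ell$ eigensystem, and used it to count congruences. We give a short proof of their theorem in full generality. The three theorems on block algebras that underlie their four cases are replaced by one explicit central element of the group ring of $\PGL_2(\F_p)$ and one Vandermonde determinant. The representation theory required is the ordinary character table and the basic properties of projective covers.
\end{abstract}
\maketitle

\section{Introduction}

Fix an odd prime $\ell$. The level-raising theorems of Ribet \cite{Ribet} and Diamond--Taylor \cite{DT} tell us at which levels an irreducible modular mod-$\ell$ Galois representation can be found. For reducible representations, the model result is Mazur's determination of the prime levels that carry an Eisenstein congruence \cite{Mazur}.

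Recently Lang, Pollack and Wake \cite{LPW} proved a quantitative theorem that covers both situations. For an odd prime $p\equiv\pm1\pmod\ell$, it describes the congruent forms of level $p^2$ as a module over a ring built from the $\ell$-Sylow subgroup $\Delta$ of $G=\PGL_2(\F_p)$. Their proof computes the relevant block algebras of $G$ one at a time. The purpose of this paper is to prove the same theorem by an elementary argument that treats all of these blocks together.

\subsection{Vexing primes}
The following notation is fixed throughout. Let $k\ge2$, and let $\Gamma$ be $\Gamma_0(N)$ or $\Gamma_1(N)$ with $\gcd(N,p\ell)=1$. If $\ell=3$, assume that $\Gamma$ is rigid, meaning that elliptic curves with $\Gamma$-structure have no nontrivial automorphisms. Let $F/\Q_\ell$ be a sufficiently large finite extension, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. Let $\T'$ be the polynomial ring over $\cO$ on the Hecke operators $T_n$ with $p\nmid n$. Fix a maximal ideal $\m'\subset\T'$ that occurs in weight $k$ and level $\Gamma\cap\Gamma_0(p^2)$, and put
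\[
\m=(\m',U_p),\qquad W=M_k(\Gamma\cap\Gamma_0(p^2),\cO)_\m .
\]

Here is a first instance of the theorem. Suppose that $p\equiv-1\pmod\ell$ and that the residual representation $\rhobar$ of $\m$ is \emph{vexing} at $p$: it is irreducible on the decomposition group and reducible on the inertia group $I_p$. Then $\rhobar|_{I_p}\cong\bar\chi\oplus\bar\chi^{-1}$ for a character $\chi$ of $\F_{p^2}^\times/\F_p^\times$ of order prime to $\ell$, viewed on $I_p$ by class field theory. Identify $\Delta$ with the $\ell$-part of $\F_{p^2}^\times/\F_p^\times$. For a character $\xi$ of $\Delta$, say that an eigenform $f\in W$ has \emph{type} $\xi$ if $\rho_f|_{I_p}\cong\chi\xi\oplus(\chi\xi)^{-1}$.

\begin{theorem}[{\cite[Theorem 1.1]{LPW}}]\label{thm:vexing}
In the vexing case, $W$ is a free $\cO[\Delta]$-module, with $\Delta$ acting through $\xi$ on the eigenforms of type $\xi$.
\end{theorem}

\subsection{The structure theorem}\label{sec:statement}
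Let $T$ and $T'\cong\F_{p^2}^\times/\F_p^\times$ be the diagonal torus and a nonsplit torus of $G$. They are cyclic of orders $p-1$ and $p+1$. Let $T_0$ be the one whose order is divisible by $\ell$, and take $\Delta\subset T_0$. We regard characters $\xi$ of $\Delta$ as characters of $T_0$ of $\ell$-power order. A character $\chi$ of $T$ or $T'$ with $\chi^2\ne1$ gives an irreducible representation $\pi(\chi)\cong\pi(\chi^{-1})$ of $G$, which is principal series or cuspidal, respectively. Write $\St$ for the Steinberg representation, and $\cO[\Delta]^\pm$ for the eigenspaces of the involution $[\delta]\mapsto[\delta^{-1}]$.

We consider the following sets $\B$ of irreducible representations, each with a ring $\Lambda$.
\begin{itemize}
\item The \emph{principal block} is $\B_1=\{1,\St\}\cup\{\pi(\xi):\xi\ne1\}$, with $\Lambda=\cO[\Delta]^+$.
\item For a character $\chi$ of $T_0$ of order prime to $\ell$ with $\chi^2\neq1$, the \emph{nilpotent block} of $\chi$ is $\B_\chi=\{\pi(\chi\xi)\}_\xi$, with $\Lambda=\cO[\Delta]$.
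\end{itemize}
These are the blocks listed in \cite[Section 2.4]{LPW}, but for us the names are only labels. If all constituents of an $F[G]$-module lie in $\B$, let $\Lambda$ act through $\xi$ on the $\pi(\xi)$- or $\pi(\chi\xi)$-isotypic part, and through the augmentation on the $1$- and $\St$-isotypic parts. This is the action used in \cite{LPW}.

Let $Z$ be the center of $\GL_2(\F_p)$, and consider the $\cO[G]$-modules
\[
M=M_k(\Gamma\cap\Gamma(p),\cO)^Z_{\m'},\qquad S=S_k(\Gamma\cap\Gamma(p),\cO)^Z_{\m'}.
\]
The map $f(z)\mapsto f(z/p)$ embeds $W$ in $M$. Call $\m'$ \emph{exceptional} if it contains $T_n-\nu(n)\deg T_n$ for all $n$ prime to $p$, where $\nu$ is the trivial or the quadratic character modulo $p$. (For a prime $q$, the degree of $T_q$ is $q+1$ if $q\nmid N$ and $q$ if $q\mid N$.) The main theorem of \cite{LPW}, which includes their Theorem 1.2, is as follows.

\begin{theorem}[{\cite[Theorem 7.4]{LPW}}]\label{thm:main}
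Suppose that some constituent of $M\otimes F$ lies in $\B$. Then all of them do, and the action of $\Lambda$ preserves $W$. Put
\[
r_0=\rank M_k(\Gamma,\cO)_{\m'},\qquad r_1=\rank M_k(\Gamma\cap\Gamma_0(p),\cO)_{\m'}-2r_0 .
\]
\begin{enumerate}
\item If $\B$ is nilpotent, then $W$ is free over $\cO[\Delta]$.
\item If $\B$ is principal, then, as an $\cO[\Delta]^+$-module,
\[
W\cong\begin{cases}
\cO[\Delta]^{r_0}\oplus(\cO[\Delta]^+)^{r_1}&\text{if }p\equiv1\pmod\ell,\\
\cO^{r_0}\oplus(\cO[\Delta]^+)^{r_1}&\text{if }p\equiv-1\pmod\ell.
\end{cases}
\]
If $p\equiv1\pmod\ell$ and $r_1=0$, the action extends to one of $\cO[\Delta]$ for which $W$ is free of rank $r_0$.
\end{enumerate}
Unless $k=2$ and $\m'$ is exceptional, the same conclusions hold with $M_k$ replaced by $S_k$ in the definitions of $W$, $r_0$ and $r_1$.
\end{theorem}

\subsection{A difference of two class sums}
Choose generators $s$ of $T$ and $s'$ of $T'$. Let $C_s$ and $C_{s'}$ be the sums of their conjugacy classes in $\cO[G]$, and set
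\begin{equation}\label{eq:x}
x=\frac1p\,(C_s-C_{s'}).
\end{equation}
Let $e$ be the idempotent of a nontrivial character of the upper unipotent subgroup. A determinant computation shows that $xe$ generates the algebra $e\,\cO[G]e$, and the rings $\Lambda$ are local factors of this algebra. The module $M$ is projective and $W\cong eM$. In the nilpotent case, $M$ is a sum of copies of one summand of $\cO[G]e$, so $eM$ is free. In the principal case one permutation module is needed as well, and the two multiplicities are $r_1$ and $r_0$.

\subsection{Relation to earlier work}
The plan of deducing the theorem from the projectivity of $M$ is due to Lang, Pollack and Wake. So are the uses of the kernel of $U_p$, of $q$-expansion duality, and of the residue sequence. We prove these steps in the form we need, and assume no result of \cite{LPW}. Projectivity goes back to Serre, and is deduced in \cite[Section 4]{LPW} from a theorem of Nakajima \cite{Nakajima}. We use instead a count of generators, of the kind familiar from freeness over diamond operators in the Taylor--Wiles method \cite{TW}.

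The main saving is in \cite[Sections 3 and 6]{LPW}. The first of those sections uses a Morita equivalence of Puig, the Brou\'e--Puig theory of nilpotent blocks \cite{BP}, and a theorem of Paige \cite{Paige}. The second determines the action of $G$ on Eisenstein series and invokes the classification of representations of $\GL_2(\Q_p)$. None of this enters our proof of Theorem \ref{thm:main}. Local components of eigenforms appear only when we translate into the Galois-theoretic language of Theorem \ref{thm:vexing}.

The algebra $e\,\cO[G]e$ is the endomorphism ring of the Gelfand--Graev module, and its structure is known for far more general groups by work of Bonnaf\'e--Kessar \cite{BK}, Helm \cite{Helm}, Li \cite{Li} and Li--Shotton \cite{LS}. The idea of identifying it by means of its symmetrizing form comes from \cite{BK,Li,LS}, and Paige computes with class sums in a single block. What we add is the generator \eqref{eq:x}, which reduces this identification to a few lines, and the observation that the identification and two ranks suffice for the whole theorem.

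\subsection{Outline of the paper}
Section \ref{sec:x} studies the element $x$, and Section \ref{sec:proj} proves a version of the theorem for arbitrary projective $\cO[G]$-modules. Section \ref{sec:geom} shows that $M$ is projective, and Section \ref{sec:hecke} identifies $W$ with $eM$. In Section \ref{sec:end} we deduce Theorems \ref{thm:main} and \ref{thm:vexing}. As a complement, we also recover the result of \cite{LPW} on weight-two cuspforms at an exceptional ideal.

\section{A central element of the group ring}\label{sec:x}
We compute the eigenvalues of $x$ and use them to find the algebra $e\,\cO[G]e$ and its local factors.

\subsection{Notation and eigenvalues}
Let $B=UT$ be the upper-triangular Borel subgroup of $G$, with unipotent radical $U$, and let $\eta$ be the quadratic character of $G$. Fix a nontrivial character $\psi$ of $U$ and put
\[
e=\frac1p\sum_{u\in U}\psi(u)^{-1}[u],\qquad e_0=\frac1p\sum_{u\in U}[u].
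\]
Since $p\ge5$, the centralizers of $s$ and $s'$ are $T$ and $T'$, so their classes have $p(p+1)$ and $p(p-1)$ elements. Hence $x$ acts on an irreducible representation $\pi$ by the scalar
\[
x_\pi=\frac{(p+1)\operatorname{tr}\pi(s)-(p-1)\operatorname{tr}\pi(s')}{\dim\pi}.
\]
The character table \cite[Section 5.2]{FH} gives the following values. Here $1\ne u\in U$, the upper signs are for $\nu=1$ and the lower signs for $\nu=\eta$, and $z$ denotes the value of $\chi$ on the chosen generator of its torus.
\[
\begin{array}{l|cccc|c}
\pi&1&u&s&s'&x_\pi\\ \hline
\nu&1&1&\pm1&\pm1&\pm2\\
\St\otimes\nu&p&0&\pm1&\mp1&\pm2\\
\pi(\chi),\ \chi\text{ on }T&p+1&1&z+z^{-1}&0&z+z^{-1}\\
\pi(\chi),\ \chi\text{ on }T'&p-1&-1&0&-z-z^{-1}&z+z^{-1}
\end{array}
\]
Call $\pi$ \emph{generic} if $\dim\pi>1$. The dimension of $e\pi$ is $(\dim\pi-\operatorname{tr}\pi(u))/p$, which is $1$ for generic $\pi$ and $0$ otherwise.

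Let $\Phi\in\Z[X]$ be the monic polynomial of degree $p$ such that
\begin{equation}\label{eq:Phi}
\Phi(z+z^{-1})=z^p+z^{-p}-z-z^{-1}=z^{-p}(z^{p-1}-1)(z^{p+1}-1).
\end{equation}
(This relation also occurs on the Galois side, in \cite[Section 9.2]{LPW}.) Its roots are the $p$ distinct numbers $z+z^{-1}$ with $z\in\mu_{p-1}\cup\mu_{p+1}$. By the table, $\pi\mapsto x_\pi$ is a bijection from the generic representations to these roots, and $\Phi(x)=0$. Thus
\[
R=\cO[X]/(\Phi)
\]
acts on every $\cO[G]$-module, with $X$ acting as $x$.

\subsection{The Gelfand--Graev algebra}
\begin{proposition}\label{prop:GG}
The map $R\to e\,\cO[G]e$ given by $X\mapsto xe$ is an isomorphism.
\end{proposition}
\begin{proof}
Put $E=e\,\cO[G]e$. The action on the lines $e\pi$ gives an isomorphism $E\otimes F\cong\prod_{\pi\text{ generic}}F$, which we write as $h\mapsto(h_\pi)$. In particular, $E$ has rank $p$. For $h,h'\in E$, let $\langle h,h'\rangle\in\cO$ be the coefficient of the identity of $G$ in $hh'$. By Fourier inversion,
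\[
\langle h,h'\rangle=\sum_{\pi\text{ generic}}\frac{\dim\pi}{|G|}\,h_\pi h'_\pi .
\]
By Vandermonde's formula, the Gram determinant of $e,xe,\dots,x^{p-1}e$ is
\[
\det(x_\pi^i)^2\prod_\pi\frac{\dim\pi}{|G|}
=\pm\prod_\pi\frac{\Phi'(x_\pi)\dim\pi}{p(p^2-1)} .
\]
Differentiating \eqref{eq:Phi} gives
\[
\Phi'(z+z^{-1})=p\,\frac{z^p-z^{-p}}{z-z^{-1}}-1 .
\]
So $\Phi'(x_\pi)$ is $p-1$, $-(p+1)$ or $p^2-1$ according as $\dim\pi$ is $p+1$, $p-1$ or $p$. Each factor in the product is therefore $\pm1/p$ or $1$, and the Gram determinant is a unit. Since the form is $\cO$-valued on $E$, the matrix expressing $e,xe,\dots,x^{p-1}e$ in a basis of $E$ has unit determinant.
\end{proof}

\subsection{The local factors}
Grouping the roots of $\Phi$ by their residues $c\in\F$ expresses $R$ as a product of local rings $R_c$. Let $b_c\in\cO[G]$ be the corresponding central idempotents.

\begin{lemma}\label{lem:local}
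Let $\B=\B_\chi$ be as in Section \ref{sec:statement}, with $\chi=1$ in the principal case. Let $t\in\{s,s'\}$ be the generator of $T_0$, let $\delta$ be its projection to $\Delta$, let $\alpha=\chi(t)$, and let $c$ be the residue of $\alpha+\alpha^{-1}$. Then $\B=\{\pi:x_\pi\equiv c\}$, and
\[
X\longmapsto y=\alpha[\delta]+\alpha^{-1}[\delta^{-1}]
\]
defines an isomorphism $R_c\cong\Lambda$ that identifies the action of $R_c$ with the action of $\Lambda$ in Section \ref{sec:statement}. Moreover, $c=2$ if $\B$ is principal and $c\ne\pm2$ if $\B$ is nilpotent.
\end{lemma}
\begin{proof}
We have $z+z^{-1}\equiv\alpha+\alpha^{-1}$ if and only if $z\equiv\alpha^{\pm1}$, and the elements of $\mu_{p-1}\cup\mu_{p+1}$ congruent to $\alpha$ are the $\alpha\xi(\delta)$. So the roots of $\Phi$ with residue $c$ are exactly the values $\xi(y)$. With the table, this gives the description of $\B$. It also shows that $X\mapsto y$ defines an injection $R_c\to\cO[\Delta]$, and that $x$ and $y$ act by the same scalar on each member of $\B$.

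If $\alpha=1$, the image is $\cO[\Delta]^+$, because every $[\delta^i]+[\delta^{-i}]$ is a polynomial in $y$. In the nilpotent case $\alpha^2\not\equiv1$, so $c\ne\pm2$, and
\[
y-\alpha-\alpha^{-1}=([\delta]-1)(\alpha-\alpha^{-1}[\delta^{-1}])
\]
is a unit multiple of $[\delta]-1$. Hence $y$ generates the algebra $\F[\Delta]$, and so it generates $\cO[\Delta]$ by Nakayama's lemma.
\end{proof}

\section{Whittaker vectors in projective modules}\label{sec:proj}
This section describes $eV$ for a finitely generated projective $\cO[G]$-module $V$. Write $T=T_\ell\times T^{(\ell)}$, where $T_\ell$ is the $\ell$-Sylow subgroup. Then $\cO[T_\ell]$ is $\cO[\Delta]$ if $p\equiv1\pmod\ell$ and $\cO$ if $p\equiv-1\pmod\ell$. It is an $\cO[\Delta]^+$-module through the inclusion or the augmentation, respectively.

\begin{theorem}\label{thm:abstract}
Let $V$ be a finitely generated projective $\cO[G]$-module with $V=b_cV$.
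\begin{enumerate}
\item If $c\ne\pm2$, then $eV$ is free over $R_c$.
\item Suppose that $c=2$, and put $r_0=\rank V^G$ and $r_1=\rank V^B-2r_0$. If $r_1\ge0$, then $eV\cong\cO[T_\ell]^{r_0}\oplus(\cO[\Delta]^+)^{r_1}$ as an $\cO[\Delta]^+$-module.
\end{enumerate}
\end{theorem}

We use the standard fact that $V$ is a direct sum of indecomposable projective modules, each of which is the projective cover of its unique simple quotient \cite[Chapter 14]{Serre}. Two lemmas are also needed.

\begin{lemma}\label{lem:fourier}
For any $\cO[G]$-module $V$, multiplication by $e$ is an $R$-linear isomorphism
\[
\{v\in V^T:e_0v=0\}\xrightarrow{\ \sim\ }eV .
\]
If $eV=0$, then $\PSL_2(\F_p)$ acts trivially on $V$.
\end{lemma}
\begin{proof}
The module $V$ is the direct sum of its eigenspaces for $U$, and $T$ permutes the nontrivial characters of $U$ simply transitively. So $v\mapsto\sum_{t\in T}tv$ is an inverse to the given map. If $eV=0$, then $U$ acts trivially, and hence so does its normal closure $\PSL_2(\F_p)$.
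\end{proof}

Let $H=UT^{(\ell)}$ and $I=\cO[G/H]$. Since $\ell\nmid|H|$, the module $I$ is projective.

\begin{lemma}\label{lem:I}
We have $I=b_2I$, and $eI\cong\cO[T_\ell]$ as an $\cO[\Delta]^+$-module.
\end{lemma}
\begin{proof}
The group $T_\ell=B/H$ acts on $I$ on the right. Its eigenspaces in $I\otimes F$ are the representations $\Ind_B^G\xi$, for the characters $\xi$ of $T_\ell$. By the table, $x$ therefore acts on $I$ as $[\sigma]+[\sigma^{-1}]$, where $\sigma$ is the projection of $s$ to $T_\ell$. In particular, $I=b_2I$.

By the Bruhat decomposition, $G/H$ is the disjoint union of $B/H$, on which $U$ acts trivially, and one free orbit of $U\times T_\ell$. So $eI$ is free of rank one over $\cO[T_\ell]$. Since $\sigma=\delta$ if $p\equiv1\pmod\ell$ and $\sigma=1$ otherwise, the action of $R_2\cong\cO[\Delta]^+$ is the stated one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
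Let $Q=\cO[G]eb_c$. By Proposition \ref{prop:GG}, we have $eQ\cong R_c$ and $\End_G(Q)\cong R_c$. As $R_c$ is local, the projective module $Q$ is indecomposable.

Let $L=b_cL$ be a simple module. If $eL\ne0$, then $Q$ surjects onto $L$, so $Q$ is its projective cover. If $eL=0$, then by Lemma \ref{lem:fourier} either $L$ is trivial and $c=2$, or $L=\bar\eta$ and $c=-2$. Thus for $c\ne\pm2$ the module $V$ is a sum of copies of $Q$, which proves (1).

For $c=2$, every projective module $V=b_2V$ has the form $P_1^a\oplus Q^b$, where $P_1$ is the projective cover of the trivial module. Put
\[
\beta(V)=(\rank V^G,\rank V^B).
\]
The Bruhat decomposition gives $\beta(I)=(1,2)$. Since $F[G/B]=1\oplus\St$, and $Q\otimes F$ contains $\St$ once and does not contain $1$, we have $\beta(Q)=(0,1)$. The endomorphism $(a,b)\mapsto a\beta(P_1)+b\beta(Q)$ of $\Z^2$ has both of these vectors in its image. It is therefore surjective, hence injective, and so $\beta(V)$ determines $V$ up to isomorphism. As $\beta(V)=r_0\beta(I)+r_1\beta(Q)$, we conclude that
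\begin{equation}\label{eq:decomp}
V\cong I^{r_0}\oplus Q^{r_1}.
\end{equation}
Now apply $e$ and use Lemma \ref{lem:I}.
\end{proof}

\section{Projectivity at full level}\label{sec:geom}
We now check that Theorem \ref{thm:abstract} applies to modular forms. Let $\mathcal X/\cO$ be the compactified moduli scheme of elliptic curves with a $\Gamma$-structure and a basis of the $p$-torsion, and let $C$ be its set of cusps. We recall some facts from \cite[Section 2.7 and Chapter 10]{KM}. The curve $\mathcal X$ is smooth and proper, with an action of $\tilde G=\GL_2(\F_p)$. The Weil pairing identifies its set $\pi_0$ of components with $\F_p^\times$, on which $\tilde G$ acts through the determinant. The Hodge bundle $\omega$ has positive degree on each component, and $\omega^2\cong\Omega^1(C)$. Modular forms and cuspforms of level $\Gamma\cap\Gamma(p)$ are the sections of $\omega^k$ and $\omega^k(-C)$.

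On a geometric fiber, the stabilizer in $\tilde G$ of a cusp has order dividing $2p$. The stabilizer of any other point is the automorphism group of the underlying elliptic curve with $\Gamma$-structure. It has order dividing $24$, and is trivial if $\Gamma$ is rigid. Under our hypotheses, an $\ell$-Sylow subgroup $P$ of $\tilde G$ therefore acts freely on $\mathcal X_\F$.

\begin{proposition}\label{prop:projective}
The $\cO[G]$-module $M$ is projective. So is $S$, unless $k=2$ and $\m'$ is exceptional.
\end{proposition}
\begin{proof}
Let $\cL$ be $\omega^k$ with $k\ge2$, or $\omega^k(-C)$ with $k>2$, and let $V=H^0(\mathcal X,\cL)$. On every component $\deg\cL>\deg\Omega^1$. So $H^1(\mathcal X_\F,\cL)=0$ and $V/\varpi V=H^0(\mathcal X_\F,\cL)$.

The map $\mathcal X_\F\to Y=\mathcal X_\F/P$ is \'etale. Hence $\cL$ descends to a line bundle $\cL_0$ on $Y$, which satisfies the same inequality of degrees. By Riemann--Roch on both curves,
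\[
\rank V=\deg\cL-\tfrac12\deg\Omega^1_{\mathcal X_\F}
=|P|\dim H^0(Y,\cL_0)=|P|\dim(V/\varpi V)^P .
\]
By Nakayama's lemma, the $\cO$-dual of $V$ is generated over the local ring $\cO[P]$ by $\dim(V/\varpi V)^P$ elements. Comparing ranks shows that it is free. Then $V$ is free over $\cO[P]$, and so projective over $\cO[\tilde G]$. Since $\cO[\tilde G]^Z\cong\cO[G]$, the module $V^Z$ and its direct summand $V^Z_{\m'}$ are projective over $\cO[G]$.

For cuspforms of weight two, take residues to obtain an exact sequence
\[
0\to H^0(\mathcal X,\Omega^1)\to H^0(\mathcal X,\Omega^1(C))\to\cO[C]\to\cO[\pi_0]\to0 .
\]
It is equivariant for $\tilde G$ and for the Hecke correspondences. The module $\cO[C]$ is projective over $\cO[\tilde G]$, since $P$ acts freely on $C$. The module $\cO[\pi_0]$ is projective over $\cO[Z]$, since $Z$ acts with stabilizers of order two. So the sequence splits over $\cO[Z]$, and we get an exact sequence
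\begin{equation}\label{eq:residue}
0\to S\to M\to\cO[C]^Z_{\m'}\to\cO[\pi_0]^Z_{\m'}\to0
\end{equation}
whose two middle terms are projective over $\cO[G]$. An isogeny of degree $n$ raises the Weil pairing to the $n$-th power. Hence $T_n$ acts on the two summands of $\cO[\pi_0]^Z=1\oplus\eta$ by $\deg T_n$ and $\big(\frac np\big)\deg T_n$. If $\m'$ is not exceptional, the last term of \eqref{eq:residue} vanishes, and $S$ is a direct summand of $M$.
\end{proof}

\section{Forms of level \texorpdfstring{$p^2$}{p\^{}2} as Whittaker vectors}\label{sec:hecke}
It remains to identify $W$ with $eM$ and to show that only one residue $c$ occurs in $M$.

\subsection{The kernel of \texorpdfstring{$U_p$}{Up}}
Recall that $\GL_2(\Q_p)$ acts on $\varinjlim_nM_k(\Gamma\cap\Gamma(p^n),\cO)$, preserving cuspforms and commuting with $\T'$. This is the usual adelic action \cite{Deligne}; it is integral because isogenies of $p$-power degree are \'etale over $\cO$. The forms of level $\Gamma\cap\Gamma_0(p^n)$ are the vectors fixed by the group $K_0(p^n)$ of matrices in $\GL_2(\Z_p)$ that are upper triangular modulo $p^n$. In particular,
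\begin{equation}\label{eq:invariants}
M^G=M_k(\Gamma,\cO)_{\m'},\qquad M^B=M_k(\Gamma\cap\Gamma_0(p),\cO)_{\m'} .
\end{equation}
We normalize the action so that $d=\sm p001$ sends $f(z)$ to $f(z/p)$. Then $U_p=\frac1p\sum_{a=0}^{p-1}\sm1a01d$.

\begin{lemma}\label{lem:Up}
The module $W$ is the kernel of $U_p$ on $M_k(\Gamma\cap\Gamma_0(p^2),\cO)_{\m'}$. Its image $dW\subset M$ is stable under $R$, and $f\mapsto edf$ is an isomorphism $W\cong eM$ of $R$-modules and of $\T'$-modules. The same holds for cuspforms.
\end{lemma}
\begin{proof}
Let $A=M_k(\Gamma\cap\Gamma_0(p^2),\cO)_{\m'}$. The group $dK_0(p^2)d^{-1}$ is the preimage of $T$ in $\GL_2(\Z_p)$, so $d$ maps $A$ isomorphically onto $M^T$. Thus $U_p=e_0d$ maps $A$ into its submodule $M^B$.

On $M^B$ we have $pU_p=h\circ\sm01p0$, where $h=pe_0\sm0110$. The matrix $\sm01p0$ normalizes $K_0(p)$, so it acts invertibly. The operator $h+1$ is the trace from $M^B$ to $M^G$, so $(h-p)(h+1)=0$ and $h$ is invertible too. It follows that $A=M^B\oplus\ker U_p$, with $U_p$ invertible on the first summand. Therefore $W=\ker U_p$ and $dW=\{v\in M^T:e_0v=0\}$, and Lemma \ref{lem:fourier} finishes the proof. The argument applies equally to $S$.
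\end{proof}

\subsection{The residual eigenvalue of \texorpdfstring{$x$}{x}}
\begin{proposition}\label{prop:single}
There is a residue $c$ such that $M=b_cM$.
\end{proposition}
\begin{proof}
First, a nonzero projective module $V$ has $eV\ne0$. Indeed, $V$ is free over $\cO[\Delta]$, so $\Delta\subset\PSL_2(\F_p)$ acts nontrivially and Lemma \ref{lem:fourier} applies. Since $W\cong\bigoplus_ceb_cM$ as a $\T'$-module, it now suffices to show that $W$ is indecomposable over $\T'$.

Let $\T$ be the image of $\T'$ in $\End_\cO(W)$, which is a local ring, and consider the pairing $(t,f)\mapsto a_1(tf)$ on $\T\times W$. For $f\in W$ we have $a_n(f)=a_1(T_nf)$ if $p\nmid n$. Since $U_pf=0$, all other coefficients of $f$ vanish, including the constant term. By the $q$-expansion principle \cite[Section 1.6]{Katz}, the map $W/\varpi W\to\Hom_\cO(\T,\F)$ is therefore injective. The map $\T\to\Hom_\cO(W,\cO)$ is also injective, because $a_n(tf)=a_1(tT_nf)$ for $p\nmid n$. So the two ranks agree and the pairing is perfect. Hence $W\cong\Hom_\cO(\T,\cO)$, and $\End_\T(W)=\T$ is local.
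\end{proof}

\section{Proofs of the structure theorems}\label{sec:end}
We assemble the preceding results, and then translate the vexing case into Galois-theoretic terms.

\subsection{The main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:single} and Lemma \ref{lem:local}, we have $M=b_cM$ for the residue $c$ attached to $\B$. So all constituents of $M\otimes F$ lie in $\B$, and $\Lambda$ acts as $R_c$. By Lemma \ref{lem:Up}, this action preserves $W$, and $W\cong eM$. By Proposition \ref{prop:projective}, $M$ is projective. Part (1) is now Theorem \ref{thm:abstract}(1).

By \eqref{eq:invariants}, the integers $r_0$ and $r_1$ agree with those of Theorem \ref{thm:abstract}. We have $r_1\ge0$, because the $\T'$-linear map $(f,g)\mapsto f(z)+g(pz)$ on pairs of forms of level $\Gamma$ is injective \cite[Theorem 4.6.4]{Miyake}. So Theorem \ref{thm:abstract}(2) gives the isomorphism in (2). If $p\equiv1\pmod\ell$ and $r_1=0$, then $M\cong I^{r_0}$ by \eqref{eq:decomp}, and the right action of $T_\ell=\Delta$ on $I$ supplies the required extension.

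For cuspforms, apply the same argument to the projective submodule $S\subset M$.
\end{proof}

\subsection{Galois types at a vexing prime}
Let $K$ be the kernel of $\GL_2(\Z_p)\to G$. We use two standard facts. For a cuspidal eigenform $f$, the restriction of $\rho_f$ to the decomposition group at $p$ corresponds to the local component $\pi_{f,p}$ under the local Langlands correspondence \cite[Th\'eor\`eme A]{Carayol}. If this restriction is irreducible and $\pi_{f,p}^K\ne0$, then $\pi_{f,p}^K\cong\pi(\theta)$ for a character $\theta$ of $T'$, and the restriction is induced from a character of the Galois group of $\Q_{p^2}$ that equals $\theta$ on inertia \cite[Sections 11, 19 and 34]{BH}.

\begin{proof}[Proof of Theorem \ref{thm:vexing}]
Let $f\in W$ be an eigenform. Since $\rhobar$ is irreducible at $p$, the form $f$ is cuspidal and both facts apply. Thus $df$ lies in the $\pi(\theta)$-isotypic part of $M\otimes F$, where $\rho_f|_{I_p}\cong\theta\oplus\theta^{-1}$. Irreducibility of $\rhobar$ at $p$ forces $\bar\theta\ne\bar\theta^p=\bar\theta^{-1}$. After inverting $\theta$ if necessary, we have $\theta=\chi\xi$, where $\chi^2\ne1$ and $\xi$ is the type of $f$. So Theorem \ref{thm:main}(1) applies with $\B=\B_\chi$, and $\Delta$ acts on $f$ through $\xi$.
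\end{proof}

\subsection{A complement in weight two}
The same tools give the companion to Theorem \ref{thm:main} for the exceptional ideal with $\nu=1$.

\begin{theorem}[{\cite[Theorem 7.6]{LPW}}]
Suppose that $k=2$ and that $\m'$ contains every $T_n-\deg T_n$. Let $W_0=S_2(\Gamma\cap\Gamma_0(p^2),\cO)_\m$, and define $r_0$ and $r_1$ using cuspforms. There is an exact sequence of $\cO[\Delta]^+$-modules
\begin{align*}
0\to W_0\to\cO[\Delta]^{r_0}\oplus(\cO[\Delta]^+)^{r_1}\to\cO[\Delta]^-\to0&\quad\text{if }p\equiv1\pmod\ell,\\
0\to W_0\to\cO^{r_0}\oplus(\cO[\Delta]^+)^{r_1+1}\to\cO\to0&\quad\text{if }p\equiv-1\pmod\ell.
\end{align*}
\end{theorem}
\begin{proof}
Apply $b_2$ to \eqref{eq:residue}. The last term becomes the trivial module $\cO$, which is not projective. So $b_2M\ne0$, and $M=b_2M$ by Proposition \ref{prop:single}. The third term is $P_1\oplus D$, where the projective module $D$ maps to zero in $\cO$. The kernel $V$ of the surjection $M\to D$ is projective, and
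\[
0\to S\to V\to P_1\to\cO\to0
\]
is exact. Hence $0\to W_0\to eV\to eP_1\to0$ is exact, and $\beta(V)=\beta(S)+\beta(P_1)-(1,1)$.

Since $\beta(I)=(1,2)$, we have $I\cong P_1\oplus Q^j$ and $\beta(P_1)=(1,2-j)$, with $j\le1$ because $P_1^G\subset P_1^B$. If $p\equiv-1\pmod\ell$, then $\rank eI=1<\rank eQ$, so $j=0$ and $eP_1\cong\cO$. If $p\equiv1\pmod\ell$, the quotient $\cO[G/B]$ of $I$ is decomposable because $p+1$ is a unit, so $j=1$. Then $eP_1\oplus\cO[\Delta]^+\cong\cO[\Delta]$, and $eP_1\cong\cO[\Delta]^-$ by Krull--Schmidt. In both cases Theorem \ref{thm:abstract}(2) gives the stated description of $eV$.
\end{proof}

\end{document}
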